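\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Omegat}{\widetilde\Omega}

\title{A short proof of convergence, stability and the error estimate for the inverse Born series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The convergence, stability and error theorems for the inverse Born series in Banach spaces [Bardsley and Guevara Vasquez, Inverse Problems, 30:045014, 2014] are proved in about one page, using the triangle inequality and geometric series. We show by a direct induction that no coefficient of the series has larger norm than the first. We then obtain the error estimate without substituting the forward series into the inverse one. No hypothesis is added, no radius is reduced, and the exponential factor in the original bounds disappears. The application to the Schr\"odinger problem with discrete internal measurements is included.
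\end{abstract}

\section{Introduction}\label{sec:intro}

Let $f:X\to Y$ be a map between Banach spaces, and suppose that a perturbation $h$ of a known parameter $x$ is to be recovered from the data
\[
 d=f(x+h)-f(x)=a_1(h)+a_2(h\otimes h)+\cdots.
\]
Starting from a linear approximate inverse $b_1$ of $a_1$, the inverse Born series produces a reconstruction
\[
 g(d)=b_1(d)+b_2(d\otimes d)+\cdots.
\]
The main result of Bardsley and Guevara Vasquez \cite[lemma 1 and theorems 1--3]{BG} says that, under explicit smallness conditions, this series converges, its sum is Lipschitz in $d$, and $\|h-g(d)\|\le C\|(I-b_1a_1)h\|$. Our purpose is to give a simpler proof of all three assertions.

The series has been used in optical tomography \cite{MOS,MS}, in the Calder\'on problem \cite{AMS} and in other inverse problems (see \cite{survey} for a review). The proof in \cite{BG} adapts that of Moskow and Schotland \cite{MS}; for later accounts of this theory see \cite{MY,Machida}. A second approach, based on Bloch radii of holomorphic maps, is due to Chung, Gilbert, Hoskins and Schotland \cite{CGHS} and to Hoskins and Schotland \cite{HS}, and is the one used in recent work such as \cite{MMS}. The theorem of \cite{HS} needs no smallness of $b_1$, but it does not contain the results considered here. It concerns a different recursion, which agrees with the classical one when $b_1=a_1^{-1}$ but not in general.

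Almost all the work in \cite{MS,BG} goes into two steps, and we remove both.
\begin{enumerate}
\item There, $\|b_n\|$ is estimated in terms of the \emph{sum} of the earlier norms. This leads to an auxiliary recursion for constants, then to an infinite product, and then to an exponential bound for the product. We use the \emph{maximum} of the earlier norms. The inequality $\|b_n\|\le\|b_1\|$ then reproduces itself by induction, and the same line gives the geometric decay.
\item There, the error is estimated by composing the two series, regrouping by degree, cancelling terms by means of the recursion, and bounding the triple sum that remains. We observe that the smallness condition on $b_1$ implies $\|b_1a_1\|<1$, so that $\|(I-b_1a_1)h\|$ controls $\|h\|$. It is then enough to bound $\|g(d)\|$ by a multiple of $\|h\|$. The resulting constant is no larger than the one obtained in \cite{BG}.
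\end{enumerate}
The remaining ingredients are kept from \cite{MS,BG}: the termwise estimate of the recursion with its count of ordered partitions, and the short deductions of convergence and stability from the coefficient bounds.

In section~\ref{sec:born} we define the two series and state the results. The complete proofs are in appendix~\ref{app:proofs} and use no outside result. In section~\ref{sec:schro} we check the hypothesis on the forward series for the Schr\"odinger problem of \cite{BG}. Section~\ref{sec:discussion} comments on the scope of the theorems.

\section{Born series in Banach spaces}\label{sec:born}

The spaces $X$ and $Y$ may be real or complex. As in \cite{BG}, we identify an operator $a$ on $X^{\otimes n}$ with an $n$-linear map. Its norm is the least constant for which
\[
 \|a(x_1\otimes\cdots\otimes x_n)\|\le\|a\|\,\|x_1\|\cdots\|x_n\|.
\]
Thus the norm of a composition of multilinear maps is at most the product of their norms.

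\subsection{Forward Born series}

\begin{definition}\label{def:born}
The map $f$ has a Born series at $x$, with constants $\alpha,\mu>0$, if there are $n$-linear maps $a_n$ from $X$ to $Y$ such that
\begin{equation}\label{eq:fwd}
 \|a_n\|\le\alpha\mu^n\quad\text{for $n\ge1$},
\end{equation}
and, for $\|h\|<1/\mu$,
\begin{equation}\label{eq:born}
 d(h):=f(x+h)-f(x)=\sum_{n=1}^\infty a_n(h^{\otimes n}).
\end{equation}
\end{definition}

\subsection{Inverse Born series}

\begin{definition}
Let $b_1:Y\to X$ be any bounded linear operator. The inverse Born series is $g(d)=\sum_{n\ge1}b_n(d^{\otimes n})$, where for $n\ge2$
\begin{equation}\label{eq:rec}
 b_n=-\sum_{m=1}^{n-1}\ \sum_{s_1+\cdots+s_m=n}
 b_m\,(a_{s_1}\otimes\cdots\otimes a_{s_m})\,b_1^{\otimes n}.
\end{equation}
The inner sum runs over ordered $m$-tuples of positive integers.
\end{definition}

No algebraic relation between $a_1$ and $b_1$ is assumed.

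\subsection{Local convergence, stability and error}\label{sec:results}

Assume that $f$ has a Born series at $x$, and write
\[
 \lambda=(1+\alpha)\mu,\qquad
 \delta=\lambda\|b_1\|,\qquad
 \theta=\alpha\mu\|b_1\|=\frac{\alpha}{1+\alpha}\,\delta.
\]
The smallness condition of \cite{BG} is $\delta<1$. We only need $\delta\le1$, which still implies $\theta<1$. We begin with the size of the coefficients.

\begin{lemma}\label{lem:b}
If $\delta\le1$, then
\begin{equation}\label{eq:b}
 \|b_n\|\le\|b_1\|\,\delta^n\quad\text{for $n\ge2$}.
\end{equation}
In particular $\|b_n\|\le\|b_1\|\,\delta^{n-1}\le\|b_1\|$ for all $n\ge1$.
\end{lemma}

The inverse series is therefore dominated by a geometric series.

\begin{theorem}[Convergence]\label{thm:conv}
If $\delta\le1$ and $\delta\|d\|<1$, the inverse Born series converges absolutely, and for $N\ge1$
\[
 \Big\|g(d)-\sum_{n=1}^N b_n(d^{\otimes n})\Big\|
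 \le\|b_1\|\,\frac{(\delta\|d\|)^{N+1}}{1-\delta\|d\|}.
\]
\end{theorem}

Its sum is Lipschitz on every smaller ball.

\begin{theorem}[Stability]\label{thm:stab}
If $\delta\le1$ and $M=\max(\|d_1\|,\|d_2\|)$ satisfies $\delta M<1$, then
\[
 \|g(d_1)-g(d_2)\|\le\frac{\|b_1\|}{(1-\delta M)^2}\,\|d_1-d_2\|.
\]
\end{theorem}

The last result compares the reconstruction with the perturbation that generated the data.

\begin{theorem}[Error estimate]\label{thm:err}
If $\delta\le1$ and $\|h\|\le M<1/\lambda$, the inverse Born series converges at $d=d(h)$, and
\[
 \|h-g(d)\|\le C\,\|(I-b_1a_1)h\|,
 \qquad
 C=\frac1{1-\theta}\Big(1+\frac{\theta}{1-\lambda M}\Big).
\]
\end{theorem}

\begin{remark}[Comparison with the original statements]
These results contain lemma 1 and theorems 1--3 of \cite{BG}. In the lemma and in the truncation bound, the prefactor there is $\beta=\|b_1\|e^{1/(1-\delta)}$ in place of our $\|b_1\|$. The stability estimate there has an unspecified constant and a strict inequality, which follows from ours whenever $d_1\ne d_2$. The error estimate there also assumes $\|b_1a_1h\|\le M$ and $\delta\|d\|\le1$, which we do not need. Its constant is unspecified too, but for $\delta<1$ the proof in \cite{BG} ends with
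\[
 C_0=1+\frac\beta M\sum_{n\ge1}n(\lambda M)^n\frac{1-\delta^n}{1-\delta}
 \ \ge\ 1+\frac{\delta\,e^{1/(1-\delta)}}{(1-\lambda M)^2}.
\]
Since $\theta\le\delta$ and $2t\le e^t$, our constant satisfies
\[
 C=1+\frac{\theta}{1-\theta}\Big(1+\frac1{1-\lambda M}\Big)
 \le1+\frac{2\delta}{(1-\delta)(1-\lambda M)}\le C_0.
\]
\end{remark}

\section{Application to the Schr\"odinger problem with discrete internal measurements}\label{sec:schro}

To apply the theorems to a given problem one only has to verify definition~\ref{def:born}. For completeness we do so for the problem studied in \cite{BG}. The estimate is that of \cite[lemma 2]{BG}, written with operator norms. It is not used in the proofs of theorems~\ref{thm:conv}--\ref{thm:err}.

\subsection{The forward map}

Let $\Omega\subset\mathbb R^k$, $k\ge2$, be bounded and open, and let $\Omegat\subset\Omega$ be compact. Given bounded sources $\phi_1,\dots,\phi_L$ supported in $\Omegat$, the measurements for a complex potential $q\in L^\infty(\Omega)$ are
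\[
 f(q)_{i,j}=\int_\Omega\phi_ju_i,
 \qquad\text{where}\quad
 -\Delta u_i+qu_i=\phi_i,\quad u_i\in H_0^1(\Omega).
\]
We take $X=L^\infty(\Omegat)$, with functions extended by zero, and $Y=\mathbb C^{L\times L}$ with the entrywise maximum norm. The reference potential $q_0\in L^\infty(\Omega)$ is non-resonant, meaning that $-\Delta+q_0$ is injective on $H_0^1(\Omega)$.

The Dirichlet solution operator $R=(-\Delta+q_0)^{-1}$ is bounded on $L^\infty(\Omega)$, by the following standard argument. The operator $R_0=(-\Delta)^{-1}$ is bounded from $L^k(\Omega)$ to $H_0^1(\Omega)$, and also from $L^k(\Omega)$ to $L^\infty(\Omega)$ \cite[theorem 8.16]{GT}. By Rellich's theorem and $\|v\|_{L^k}^k\le\|v\|_{L^\infty}^{k-2}\|v\|_{L^2}^2$, it is compact on $L^k(\Omega)$. Non-resonance makes $I+q_0R_0$ injective on $L^k(\Omega)$, hence invertible by the Fredholm alternative. So $R=R_0(I+q_0R_0)^{-1}$ is bounded from $L^k(\Omega)$ to $L^\infty(\Omega)$.

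\subsection{Bounds on the forward coefficients}

Choose $\mu,\nu>0$ such that
\[
 \|Rv\|_{L^\infty(\Omegat)}\le\mu\|v\|_{L^\infty(\Omegat)}\quad\text{for $v\in X$},
 \qquad
 |\Omega|\max_i\|R\phi_i\|_{L^\infty(\Omegat)}^2\le\nu.
\]
The constants of \cite{BG}, which are defined through integrals of the absolute value of the kernel of $R$, are one such choice.

\begin{lemma}
The map $f$ has a Born series at $q_0$ with constants $\alpha=\nu/\mu$ and $\mu$.
\end{lemma}

\begin{proof}
For $q=q_0+h$ the equation for $u_i$ is equivalent to $u_i=R\phi_i-R(hu_i)$. If $\mu\|h\|<1$, its unique solution is the Neumann series $u_i=\sum_{n\ge0}(-Rh)^nR\phi_i$. Since $\int\phi_jRv=\int(R\phi_j)v$, we get \eqref{eq:born} with
\[
 a_n(\eta_1\otimes\cdots\otimes\eta_n)_{i,j}
 =(-1)^n\int_{\Omegat}(R\phi_j)\;\eta_1R\,\eta_2\cdots R\,\eta_n\,(R\phi_i),
\]
where $\eta_1,\dots,\eta_n$ act by multiplication. They are separated by $n-1$ copies of $R$, so $\|a_n\|\le\nu\mu^{n-1}$.
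\end{proof}

\section{Discussion}\label{sec:discussion}

The proofs rest on two consequences of the smallness condition: $\|b_n\|\le\|b_1\|$ and $\|b_1a_1\|<1$. The second also shows a limitation of the error estimate, here and in \cite{BG} alike. Under its hypotheses $(I-b_1a_1)h$ vanishes only for $h=0$, so $b_1$ cannot be an exact left inverse of $a_1$ on any nonzero subspace. The case $b_1=a_1^{-1}$ requires a different theorem, such as that of \cite{HS}.

Because the endpoint $\delta=1$ is allowed, the region of convergence can be enlarged at no cost. Suppose only that $0<\theta<1$, and multiply the norm of $Y$ by $t=\mu\|b_1\|/(1-\theta)$. This leaves the series unchanged and replaces $\alpha$ by $t\alpha$, $\|b_1\|$ by $\|b_1\|/t$, and $\delta$ by $1$. By theorem~\ref{thm:conv} the series converges for $t\|d\|<1$, that is, under the single condition
\[
 \mu\|b_1\|\,(\alpha+\|d\|)<1.
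\]

\appendix
\section{Proofs for the inverse Born series}\label{app:proofs}

\subsection{Proof of the coefficient bounds (lemma~\ref{lem:b})}

Let $n\ge2$ and assume that $\|b_m\|\le\|b_1\|$ for all $m<n$, as is the case when $n=2$. By \eqref{eq:fwd}, the term of \eqref{eq:rec} indexed by $(s_1,\dots,s_m)$ has norm at most $\|b_1\|\,\alpha^m(\mu\|b_1\|)^n$. This tuple is determined by its partial sums, which form an $m$-element subset $S$ of $\{1,\dots,n\}$. Hence
\[
 \|b_n\|\le\|b_1\|(\mu\|b_1\|)^n\sum_{S\subseteq\{1,\dots,n\}}\alpha^{|S|}
 =\|b_1\|(\mu\|b_1\|)^n(1+\alpha)^n
 =\|b_1\|\,\delta^n\le\|b_1\|.
\]
This closes the induction and proves \eqref{eq:b}.\qed

\subsection{Proof of convergence (theorem~\ref{thm:conv})}

By lemma~\ref{lem:b}, $\|b_n(d^{\otimes n})\|\le\|b_1\|(\delta\|d\|)^n$ for $n\ge2$. Sum over $n>N$.\qed

\subsection{Proof of stability (theorem~\ref{thm:stab})}

Changing the arguments of $b_n$ from $d_1$ to $d_2$ one at a time gives
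\[
 \|b_n(d_1^{\otimes n})-b_n(d_2^{\otimes n})\|
 \le n\|b_n\|M^{n-1}\|d_1-d_2\|
 \le\|b_1\|\,n(\delta M)^{n-1}\|d_1-d_2\|.
\]
Sum over $n\ge1$, using $\sum_{n\ge1}nt^{n-1}=(1-t)^{-2}$.\qed

\subsection{Proof of the error estimate (theorem~\ref{thm:err})}

Since $(1+\alpha)\mu\|h\|<1$, summing \eqref{eq:born} with the bounds \eqref{eq:fwd} gives
\[
 \|d\|\le r:=\frac{\alpha\mu\|h\|}{1-\mu\|h\|}<1.
\]
As $\|b_n\|\le\|b_1\|$ for all $n$, the inverse series converges at $d$ and
\[
 \|g(d)\|\le\|b_1\|\,\frac r{1-r}
 =\frac{\theta\|h\|}{1-\lambda\|h\|}
 \le\frac{\theta\|h\|}{1-\lambda M}.
\]
On the other hand $\|b_1a_1\|\le\theta<1$, so $\|(I-b_1a_1)h\|\ge(1-\theta)\|h\|$. Therefore
\[
 \|h-g(d)\|\le\Big(1+\frac\theta{1-\lambda M}\Big)\|h\|
 \le C\,\|(I-b_1a_1)h\|,
\]
as claimed.\qed

\end{document}
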